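# How far from zero can an ambiguity function stay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig, Jaming and Malinnikova found non-Gaussian windows whose ambiguity function has no zeros. All of these ambiguity functions decay at least exponentially in some direction, so dividing by them is severely ill-posed. We show that this can be avoided. A product of positive nonincreasing functions of the coordinates is a pointwise lower bound for some ambiguity function if and only if it is square integrable. Every rapidly decreasing function is a pointwise lower bound for the ambiguity function of some Schwartz window. As consequences, we obtain a window whose Berezin transform is an isomorphism from the Hilbert–Schmidt operators onto a Sobolev space, and we show that phase retrieval from the spectrogram can be globally Lipschitz stable in the $H^s(\mathbb R^{2d})$ norm exactly when $s>d$. We also disprove the conjecture of the same authors that every short-time Fourier transform with a rectangular window has a zero, and we prove that conjecture for real-analytic signals.

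## 1. Introduction

For $z=(x,\xi)\in\mathbb R^{2d}$ and $f,g\in L^2(\mathbb R^d)$, put $\langle z\rangle=1+|z|$ and
$$
\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x),\qquad V_gf(z)=\langle f,\pi(z)g\rangle,\qquad A_g=V_gg .
$$
Thus $V_gf$ is the short-time Fourier transform, and $A_g$ is the ambiguity function up to a unimodular factor. The Wigner distribution satisfies $|W(f,g)(z)|=2^d|V_{g(-\cdot)}f(2z)|$. We use repeatedly the standard facts [9]
$$
\|V_gf\|_\infty\le \|f\|_2\|g\|_2=\|V_gf\|_2. \tag{1}
$$

The Berezin transform of an operator $T$ is $\mathcal B_gT(z)=\langle T\pi(z)g,\pi(z)g\rangle$. For $T=\langle\cdot,f\rangle f$ it is the spectrogram $|V_gf|^2$. Inverting $\mathcal B_g$ amounts to dividing by $\overline{A_g}$ on the Fourier side. The zeros of $A_g$ therefore govern uniqueness, and lower bounds for $|A_g|$ govern stability.

### Previous results

**Zero-free transforms.** Nonvanishing of $A_g$ is the basic hypothesis for injectivity of $\mathcal B_g$ and for density of localization operators; see Werner [18], Kiukas–Lahti–Schultz–Werner [12] and Bayer–Gröchenig [4].

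This led Gröchenig, Jaming and Malinnikova [10] to ask which transforms are zero-free. Besides Gaussians, they found the windows $t^ne^{-t}\mathbf 1_{t>0}$, certain convolutions of two one-sided exponentials, $\exp(at-be^t)$, and their metaplectic images. These remain the standard examples [7, 16]. In each of them $|A_g|$ decays at least exponentially in some direction. I know of no earlier window for which $|A_g|$ has a polynomial lower bound.

They also conjectured that $W(f,g)$ has a zero for every $f\in L^2(\mathbb R)$ when $g$ is the indicator of an interval. They proved this for a class of step functions $f$.

**Stability of phase retrieval.** Recovering $f$ from $|V_gf|$ is never uniformly stable in the $L^2$ norm [1, 6], and for the Gaussian window it is severely ill-posed [2]. Grohs and Rathmair [11] measured the data in Sobolev norms and bounded the local stability constant for the Gaussian window in terms of a Cheeger constant. Rathmair [16] proved analogous conditional bounds for two of the windows of [10]. Local $L^2$ stability holds at the Gaussian itself [5].

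Alaifari, Pineau, Taylor and Wellershoff [3] showed that Sobolev norms do not remove the instability for regular windows. In particular, for Schwartz windows and every $s<3/2$, the local $H^s$ stability constant is infinite on a dense set.

### New results

The first two theorems show that, in two natural classes, the only restrictions on a lower bound are the obvious ones.

**Theorem A.** Let $m(x,\xi)=\prod_{j=1}^d u_j(|x_j|)v_j(|\xi_j|)$, where $u_j,v_j:[0,\infty)\to(0,\infty)$ are nonincreasing. There is $g\in L^2(\mathbb R^d)$ with $|A_g|\ge m$ everywhere if and only if $m\in L^2(\mathbb R^{2d})$.

For $d=1$ one can take $\|g\|_2^2\le C\max(\|m\|_2,\|m\|_\infty)$ with an absolute constant $C$. By (1), this is optimal up to the value of $C$.

In particular, a window with
$$
|A_g(z)|\ge c\,\langle z\rangle^{-s}\qquad(z\in\mathbb R^{2d}) \tag{2}
$$
for some $c>0$ exists if and only if $s>d$.

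Call $m\ge0$ *rapidly decreasing* if $\langle z\rangle^Nm(z)$ is bounded for every $N$.

**Theorem B.** Let $m:\mathbb R^{2d}\to[0,\infty)$. There is $g\in\mathcal S(\mathbb R^d)$ with $|A_g|\ge m$ everywhere if and only if $m$ is rapidly decreasing.

These bounds turn the known injectivity and density statements into isomorphism and exact representation statements. Define
$$
g_*(t)=\prod_{j=1}^d\frac{\mathbf 1_{t_j>0}}{(1+t_j)^2},\qquad
\|F\|_{\mathcal H}^2=\sum_{\alpha\in\{0,1\}^d}\ \sum_{\beta\in\{0,1,2\}^d}\|\partial_x^\alpha\partial_\xi^\beta F\|_{L^2(\mathbb R^{2d})}^2,
$$
and let $\mathcal H$ be the corresponding Sobolev space. The localization operator with window $g$ and symbol $a$ is defined by $\langle \mathrm{Op}_g(a)f,h\rangle=\int a\,V_gf\,\overline{V_gh}$. The integral is read as a duality pairing when $a$ is a distribution.

**Theorem C.**

1. $\mathcal B_{g_*}$ is an isomorphism from the Hilbert–Schmidt operators onto $\mathcal H$. Every Hilbert–Schmidt operator equals $\mathrm{Op}_{g_*}(a)$ for a unique $a\in\mathcal H'$, with equivalence of norms.
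2. Every operator with a Schwartz kernel equals $\mathrm{Op}_g(a)$ for some Schwartz window $g$ and some Schwartz symbol $a$.

Write $\operatorname{dist}(f,h)=\min_{|\lambda|=1}\|f-\lambda h\|_2$.

**Theorem D.**

1. For all $f,h\in L^2(\mathbb R^d)$, with constants depending only on $d$,
$$
\big\||V_{g_*}f|^2-|V_{g_*}h|^2\big\|_{\mathcal H}\asymp(\|f\|_2+\|h\|_2)\operatorname{dist}(f,h).
$$
2. There exist $g\in L^2(\mathbb R^d)$ and $C<\infty$ such that
$$
(\|f\|_2+\|h\|_2)\operatorname{dist}(f,h)\le C\big\||V_gf|^2-|V_gh|^2\big\|_{H^s}\quad\text{for all } f,h\in L^2 \tag{3}
$$
if and only if $s>d$.
3. Let $d=1$ and $1<s<3/2$, and let $g$ be a unit vector satisfying (2). For every $f\ne0$ and every $h\in L^2$,
$$
\operatorname{dist}(f,h)\le C_{g,s}\,\frac{\big\||V_gf|\big\|_{H^s}}{\|f\|_2}\,\big\||V_gf|-|V_gh|\big\|_{H^s}.
$$
The factor depending on $f$ is finite for every nonzero Schwartz function $f$.
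4. Let $g$ satisfy (2), let $K$ be a bounded subset of $\mathcal S(\mathbb R^d)$ consisting of unit vectors, and let $0<\theta<1$. Then $\operatorname{dist}(f,h)\le C\big\||V_gf|-|V_gh|\big\|_2^{\theta}$ for all $f,h\in K$.

Part 1 says that a single spectrogram embeds the whole projective space of $L^2$ bi-Lipschitzly in $\mathcal H$. None of the four parts assumes any connectivity of the spectrogram. Part 3 does not contradict [3], whose regularity hypothesis on $V_gf$ fails for these rough windows.

Finally, we settle the conjecture on the rectangular window.

**Theorem E.**

1. The function $f(t)=|t|^{-3/7}e^{-|t|}$ belongs to $L^2(\mathbb R)$. For every bounded interval $I$ of positive length, $V_{\mathbf 1_I}f$ and $W(f,\mathbf 1_I)$ have no zeros.
2. If $f\in L^2(\mathbb R)$ is real-analytic on $\mathbb R$, then $V_{\mathbf 1_I}f$ has infinitely many zeros for every such $I$.

The counterexample in part 1 is real-analytic except at one point.

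**Sources of ideas.** Lemma 1 is a quantitative form of Pólya's positivity arguments for monotone and convex functions [14, 15]. Theorem A is an analogue of the de Leeuw–Kahane–Katznelson theorem [13]. Bessel functions enter the proof of Theorem B much as they do in [10, §4]. The cosine inequality in Section 5 goes back to Littlewood, Salem and Izumi [19, Ch. V]; we prove the case we need.

## 2. Convex windows and the proof of Theorem A

Functions on $(0,\infty)$ are extended by zero to $\mathbb R$. For real $g\in L^2(0,\infty)$ and $x,\omega\ge0$, put
$$
F_g(x,\omega)=\int_0^\infty g(t)g(t+x)e^{-i\omega t}\,dt .
$$
Then $|A_g(x,\xi)|=|F_g(|x|,2\pi|\xi|)|$. Throughout Sections 2 and 3 we write
$$
\tau=\frac1{1+\omega}.
$$

**Lemma 1.** Let $g\in L^2(0,\infty)$ be nonnegative, nonincreasing and convex. With $1/0=\infty$,
$$
\frac1{\sqrt2}\int_0^{1/\omega}g(t)g(t+x)\,dt\le|F_g(x,\omega)|\le2\int_0^{1/\omega}g(t)g(t+x)\,dt . \tag{4}
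$$
In particular,
$$
|F_g(x,\omega)|\ge \frac{\tau\, g(\tau)\,g(x+\tau)}{\sqrt2}. \tag{5}
$$

*Proof.* For $\omega=0$, (4) is clear, so let $\omega>0$. The function $\phi(t)=g(t)g(t+x)$ is nonnegative, nonincreasing, convex and integrable. Hence $\phi(t)=\int(a-t)_+\,d\mu(a)$, where $\mu=\phi''$ is a positive measure on $(0,\infty)$. By Fubini's theorem,
$$
F_g(x,\omega)=\omega^{-2}\!\int k(a\omega)\,d\mu(a),\qquad \int_0^{1/\omega}\phi=\omega^{-2}\!\int q(a\omega)\,d\mu(a).
$$
Here $k(\theta)=1-e^{-i\theta}-i\theta$, while $q(\theta)=\theta^2/2$ for $\theta\le1$ and $q(\theta)=\theta-\frac12$ for $\theta\ge1$.

We claim that
$$
\operatorname{Re}k(\theta)-\operatorname{Im}k(\theta)=1-\cos\theta+\theta-\sin\theta\ge q(\theta).
$$
For $\theta\le1$ the middle expression is at least $\frac{\theta^2}2+\frac{\theta^3}6-\frac{\theta^4}{24}-\frac{\theta^5}{120}\ge\frac{\theta^2}2$. For $\theta\ge1$ it is at least $\theta+1-\sqrt2\ge\theta-\frac12$. Since $\sqrt2\,|F_g|\ge\operatorname{Re}F_g-\operatorname{Im}F_g$, the lower bound in (4) follows.

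For the upper bound, note that $|k(\theta)|\le\theta^2/2\le2q(\theta)$ for $\theta\le3$, and $|k(\theta)|\le\theta+2\le 2q(\theta)$ for $\theta\ge3$.

Finally, (5) follows from (4) because $\tau\le1/\omega$ and $\phi$ is nonincreasing. ∎

*Proof of Theorem A.* Necessity follows from (1). The ambiguity function of a tensor product is the product of the ambiguity functions, so for sufficiency we may take $d=1$ and $m=u(|x|)v(|\xi|)$.

By homogeneity we may assume $u(0)=v(0)=1$. Replacing $g$ by $\lambda^{1/2}g(\lambda\,\cdot)$ replaces $A_g(x,\xi)$ by $A_g(\lambda x,\xi/\lambda)$. So we may also assume that $u$ and $v$ have the same norm $L$ in $L^2(0,\infty)$. Then $\|m\|_\infty=1$ and $\|m\|_2=2L^2$.

Put $U(r)=u((r-1)_+)$ and $V(r)=v((r-1)_+/(2\pi))$. These functions are nonincreasing, with $\|U\|_2^2=1+L^2$ and $\|V\|_2^2=1+2\pi L^2$. For $t>0$ define
$$
g_1(t)=2\int_0^\infty\frac{U(r)}{r+t}\,dr,\qquad g_2(t)=4\int_0^\infty V(r)e^{-rt}\,dr,\qquad g=g_1+g_2 .
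$$
Both $g_1$ and $g_2$ are positive, decreasing and convex. Hilbert's inequality says that the kernel $1/(r+t)$ has norm $\pi$ on $L^2(0,\infty)$. It gives
$$
\|g_1\|_2\le2\pi\|U\|_2,\qquad \|g_2\|_2^2=16\iint\frac{V(r)V(r')}{r+r'}\,dr\,dr'\le16\pi\|V\|_2^2 .
$$
Thus $\|g\|_2^2\le C(1+L^2)$.

Restricting the two defining integrals to $r\le t$ and $r\le1/t$ respectively, we get
$$
g_1(t)\ge U(t),\qquad t\,g_2(t)\ge\tfrac4e\,V(1/t)\ge\sqrt2\,V(1/t).
$$
Take $\omega=2\pi|\xi|$. Then $V(1/\tau)=v(|\xi|)$ and $U(|x|+\tau)\ge U(|x|+1)=u(|x|)$. So (5) gives $|A_g|\ge m$.

If $s>d$, then $\prod_j\big((1+|x_j|)(1+|\xi_j|)\big)^{-s/(2d)}$ is square integrable and at least $\langle z\rangle^{-s}$. This gives a window satisfying (2). If $s\le d$, then (2) contradicts (1). ∎

For $d=1$ and $1<s\le2$, inequality (5) shows that $g(t)=t^{s/2-1}(1+t)^{1-s}\mathbf 1_{t>0}$ is an explicit window satisfying (2).

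## 3. Schwartz windows and the proof of Theorem B

Convex windows are discontinuous at the origin, and smoothing destroys the positivity used in Lemma 1. We instead raise the order of vanishing at $0$ and at $\infty$ in small steps, at widely separated scales. The main point is that the size of each step depends only on the current order of vanishing. This allows the steps to add up to infinity.

### The class of windows

Let $\Pi=\{t\in\mathbb C:\operatorname{Re}t\ge0,\ t\neq0\}$, and use principal branches. For $0<\delta\le\frac18$ and $0<\varepsilon\le1$, put
$$
\ell(t)=\ell_{\delta,\varepsilon}(t)=t^\delta(t+\varepsilon)^{-\delta}(1+\varepsilon t)^{-\delta}.
$$
On $\Pi$ we have $|\ell|\le1$, and $\ell\to1$ locally uniformly as $\varepsilon\to0$. From
$$
\frac{\ell'(t)}{\ell(t)}=\delta\Big(\frac{\varepsilon}{t(t+\varepsilon)}-\frac{\varepsilon}{1+\varepsilon t}\Big)
$$
we obtain, on $\Pi$,
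$$
\Big|\frac{\ell'(t)}{\ell(t)}\Big|\le\frac{2\delta}{|t|},\qquad
\Big|\frac{\ell'(t)}{\ell(t)}\Big|\le\varepsilon\,(1+|t|^{-2}). \tag{6}
$$

Let $\mathcal G$ be the set of finite products
$$
g(t)=C(1+t)^{-2}\prod_{j=1}^n\ell_{\delta_j,\varepsilon_j}(t),\qquad C>0,\ n\ge0 .
$$
Call $\nu=\sum_j\delta_j$ the *order* of $g$. We can write $g(t)=t^\nu g^\circ(t)$, where $g^\circ$ is a positive multiple of a finite product of factors $(t+a)^{-b}$ with $a,b>0$. Moreover,
$$
|g(t)|\asymp|t|^\nu(1+|t|)^{-2\nu-2}\qquad(t\in\Pi), \tag{7}
$$
with constants depending on $g$. We regard $g$ as a window by restricting it to $(0,\infty)$.

By (7), the contour defining $F_g$ can be rotated to the negative imaginary axis. Substituting $t=-i\tau r$ gives
$$
R_g(x,\omega):=\frac{iF_g(x,\omega)}{\tau\,g(\tau)\,g(x+\tau)}=\int_0^\infty K_g(x,\omega;r)\,dr,
$$
where
$$
K_g(x,\omega;r)=\frac{g(-i\tau r)}{g(\tau)}\cdot\frac{g(x-i\tau r)}{g(x+\tau)}\,e^{-\omega\tau r}.
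$$
Call $g$ *good* if $\inf_{x,\omega\ge0}|R_g(x,\omega)|>0$. By (5), every $C(1+t)^{-2}$ is good.

We need the bound
$$
|K_g(x,\omega;r)|\le C_g(1+r)^{-2}\qquad(x,\omega\ge0,\ r>0). \tag{8}
$$
To prove it, let $y\in\{0,x\}$.

* If $\omega\ge1$, use $|y-i\tau r|\le(1+r)(y+\tau)$ and $|g^\circ(y-i\tau r)|\le g^\circ(y)\le C_g\,g^\circ(y+\tau)$. Since $\omega\tau\ge\frac12$, this gives $|K_g|\le C_g(1+r)^{2\nu}e^{-r/2}$.
* If $\omega\le1$, then $\tau\ge\frac12$. By (7), $|g(y-i\tau r)|\le C_g(1+y+r)^{-\nu-2}$ and $g(y+\tau)\ge c_g(1+y)^{-\nu-2}$. So the first quotient in $K_g$ is $O((1+r)^{-2})$ and the second is $O(1)$.

### The inductive step

**Lemma 2.** For each integer $N\ge1$ there is $\delta(N)\in(0,\frac18]$ with the following property. If $g\in\mathcal G$ is good and has order at most $N$, then there are $c,\varepsilon_0>0$ such that
$$
|R_{g\ell}(x,\omega)|\ge c\quad\text{for all }x,\omega\ge0\text{ and all }\ell=\ell_{\delta(N),\varepsilon}\text{ with }\varepsilon<\varepsilon_0 .
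$$

*Proof.* **The model integral.** For $0\le\nu\le N$ and $0\le p\le1$, let
$$
k_{\nu,p}(r)=(-ir)^\nu(1-p-ipr)^\nu e^{-r},\qquad M(\nu,p)=\int_0^\infty k_{\nu,p}(r)\,dr .
$$
Since $|k_{\nu,p}(r)|\le(1+r)^{2N}e^{-r}$, the function $M$ is continuous. We claim that it has no zeros.

At the endpoints, $|M(\nu,0)|=\Gamma(\nu+1)$ and $|M(\nu,1)|=\Gamma(2\nu+1)$. For $0<p<1$, put $\rho=(1-p)/(2p)$. Then $M(\nu,p)$ is a nonzero multiple of the integral in Hankel's formula [17, §6.12]:
$$
H^{(2)}_{\nu+1/2}(\rho)=\sqrt{\frac2{\pi\rho}}\;\frac{e^{-i(\rho-(\nu+1)\pi/2)}}{\Gamma(\nu+1)}\int_0^\infty r^\nu\Big(1-\frac{ir}{2\rho}\Big)^\nu e^{-r}\,dr .
$$
The left side equals $J_{\nu+1/2}(\rho)-iY_{\nu+1/2}(\rho)$. It is nonzero, because these two real Bessel functions have Wronskian $2/(\pi\rho)$. By compactness, $|M|\ge c_N>0$.

Put
$$
E_\delta(r)=\exp\big(4\delta(|\log r|+\tfrac\pi2)\big)-1 .
$$
By dominated convergence we can choose $\delta=\delta(N)\le\frac18$ such that
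$$
\int_0^\infty(1+r)^{2N}e^{-r}E_\delta(r)\,dr\le c_N/2 . \tag{9}
$$
Since $\delta\le\frac18$, the function $(1+r)^{-2}(1+E_\delta(r))$ is integrable on $(0,\infty)$.

**The effect of the new factor.** We have $K_{g\ell}=K_g\Lambda$, where
$$
\Lambda=\frac{\ell(-i\tau r)}{\ell(\tau)}\cdot\frac{\ell(x-i\tau r)}{\ell(x+\tau)} .
$$
Let $\gamma_r$ be the path that runs from $1$ to $r$ along the real axis and then to $-ir$ along a quarter circle. For $y\ge0$ and $\zeta\in\gamma_r$ we have $|y+\tau\zeta|\ge\tau|\zeta|$. Integrating the first bound in (6) along $y+\tau\gamma_r$ gives
$$
|\log\ell(y-i\tau r)-\log\ell(y+\tau)|\le2\delta\int_{\gamma_r}\frac{|d\zeta|}{|\zeta|}=2\delta\big(|\log r|+\tfrac\pi2\big).
$$
Hence, for all $\varepsilon$, $x$ and $\omega$,
$$
|\Lambda-1|\le E_\delta(r). \tag{10}
$$

**Compactness.** Suppose the conclusion fails for some good $g$ of order $\nu\le N$. Then there are $\varepsilon_j\to0$ and $x_j,\omega_j\ge0$ such that $R_{g\ell_j}(x_j,\omega_j)\to0$, where $\ell_j=\ell_{\delta,\varepsilon_j}$. After passing to a subsequence, one of two cases occurs.

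*Case 1: $\omega_j$ is bounded.* Fix $r$. The paths $y+\tau_j\gamma_r$, with $y\ge0$, have bounded length and stay a fixed distance from the origin. By the second bound in (6), $\Lambda\to1$ along our sequence. By (8), (10) and dominated convergence,
$$
R_{g\ell_j}(x_j,\omega_j)-R_g(x_j,\omega_j)\to0 .
$$
This is impossible because $g$ is good.

*Case 2: $\omega_j\to\infty$.* Then $\tau_j\to0$ and $\omega_j\tau_j\to1$. We may assume that $\tau_j/(x_j+\tau_j)\to p\in[0,1]$. The logarithmic derivative of $g^\circ$ is bounded on $\Pi$. So, for fixed $r$, the quotient $g^\circ(y-i\tau_jr)/g^\circ(y+\tau_j)$ tends to $1$ uniformly in $y\ge0$. It follows that $K_g(x_j,\omega_j;r)\to k_{\nu,p}(r)$. By (8) and dominated convergence,
$$
\int_0^\infty|K_g(x_j,\omega_j;r)-k_{\nu,p}(r)|\,(1+E_\delta(r))\,dr\to0 .
$$
Together with (9) and (10), this gives
$$
\liminf_j|R_{g\ell_j}(x_j,\omega_j)|\ge|M(\nu,p)|-\int_0^\infty|k_{\nu,p}|\,E_\delta\,dr\ge c_N/2,
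$$
which is again a contradiction. ∎

### The construction

*Proof of Theorem B.* If $g\in\mathcal S$, then $A_g\in\mathcal S$ [9]. This proves necessity.

For sufficiency, put $m^*(\rho)=e^{-\rho}+\sup_{|z|\ge\rho}m(z)$. This function is positive, nonincreasing and rapidly decreasing, and
$$
m(z)\le\prod_{j=1}^d m^*(|(x_j,\xi_j)|)^{1/d}.
$$
By taking tensor products, we may therefore assume that $d=1$ and that $m$ has a positive lower bound on every disc.

We construct good windows $g_n\in\mathcal G$, of order $\nu_n$, such that
$$
|A_{g_n}|\ge(1+2^{-n})\,m. \tag{11}
$$
By (5), $g_0=C(1+t)^{-2}$ satisfies (11) when $C$ is large.

Given $g_n$, take $\delta=\delta(\lfloor\nu_n\rfloor+1)$ and $\ell=\ell_{\delta,\varepsilon}$. For $t>0$ we have $\ell(t)\ge t^\delta(1+t)^{-2\delta}$, independently of $\varepsilon$. So Lemma 2 and (7) give constants $c',P>0$ such that
$$
|A_{g_n\ell}(z)|\ge c'\langle z\rangle^{-P}\qquad\text{for all }z\text{ and all small }\varepsilon .
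$$
Hence $|A_{g_n\ell}|\ge2m$ outside a disc that does not depend on $\varepsilon$.

As $\varepsilon\to0$ we have $g_n\ell\to g_n$ in $L^2$, so $A_{g_n\ell}\to A_{g_n}$ uniformly by (1). Thus $|A_{g_n\ell}|\ge(1+2^{-n-1})m$ on that disc when $\varepsilon$ is small. Choose such an $\varepsilon$, small enough that also
$$
|\ell(t)-1|\le2^{-n}\qquad\text{for }t\in\Pi,\ \tfrac1{n+1}\le|t|\le n+1 .
$$
Put $g_{n+1}=g_n\ell$. This window is good and satisfies (11) with $n+1$ in place of $n$.

The orders satisfy $\nu_{n+1}=\nu_n+\delta(\lfloor\nu_n\rfloor+1)$. If they were bounded, the increments would take only finitely many positive values, which is impossible. So $\nu_n\to\infty$.

The $g_n$ converge locally uniformly in $\operatorname{Re}t>0$ to a holomorphic function $g$. For every $n$,
$$
|g(t)|\le|g_n(t)|\le C_n\min(|t|,1/|t|)^{\nu_n}.
$$
Cauchy's estimates on the discs $|\zeta-t|\le t/2$ give
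$$
|g^{(k)}(t)|\le C_{k,n}\,t^{-k}\min(t,1/t)^{\nu_n}\qquad(t>0)
$$
for all $k$ and $n$. Hence $g\mathbf 1_{(0,\infty)}$ is a Schwartz function. Finally, $g_n\to g$ in $L^2(0,\infty)$ by dominated convergence, and (11) gives $|A_g|\ge m$. ∎

## 4. The Berezin transform and phase retrieval

We recall the standard Fourier identities [4, 18]. The symplectic Fourier transform
$$
\mathcal F_\sigma F(x,\xi)=\iint F(y,\eta)e^{-2\pi i(y\cdot\xi-\eta\cdot x)}\,dy\,d\eta
$$
is unitary on $L^2(\mathbb R^{2d})$. We use the norm $\|F\|_{H^s}=\|\langle\cdot\rangle^s\mathcal F_\sigma F\|_2$.

The map $T\mapsto\widehat T$, where $\widehat T(z)=\operatorname{tr}(\pi(z)^*T)$, extends to a unitary map from the Hilbert–Schmidt operators onto $L^2(\mathbb R^{2d})$. It sends $f\otimes h:=\langle\cdot,h\rangle f$ to $V_hf$, and it sends operators with Schwartz kernel to Schwartz functions. For Hilbert–Schmidt $T$ and $a\in L^1$,
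$$
\mathcal F_\sigma(\mathcal B_gT)=\widehat T\;\overline{A_g},\qquad \widehat{\mathrm{Op}_g(a)}=\mathcal F_\sigma a\cdot A_g . \tag{12}
$$

*Proof of Theorem C.* 1. For $x\ge0$ and $0<b\le\infty$,
$$
\int_0^b\frac{dt}{(1+t)^2(1+t+x)^2}\asymp\frac{\min(b,1)}{(1+x)^2}.
$$
So (4) gives
$$
|A_{g_*}(x,\xi)|\asymp w(x,\xi):=\prod_{j=1}^d(1+|x_j|)^{-2}(1+|\xi_j|)^{-1}.
$$
By Plancherel's theorem, $\|F\|_{\mathcal H}\asymp\|w^{-1}\mathcal F_\sigma F\|_2$. The first identity in (12) now shows that $\mathcal B_{g_*}$ is an isomorphism onto $\mathcal H$.

Since $\mathcal B_g(f\otimes h)=V_gf\,\overline{V_gh}$, the map $a\mapsto\mathrm{Op}_{g_*}(a)$ is the transpose of $\mathcal B_{g_*}$ for the trace pairing. It is therefore an isomorphism from $\mathcal H'$ onto the Hilbert–Schmidt operators.

2. Let $T$ have a Schwartz kernel. List as $m_1,m_2,\dots$ the function $e^{-|z|}$ and all the functions $|\partial^\alpha\widehat T|^{1/k}$ with $k\ge1$. Each of them is rapidly decreasing, and so is
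$$
m=\sum_{j\ge1}\frac{2^{-j}\,m_j}{1+\sup_z\langle z\rangle^jm_j(z)} .
$$
We have $m>0$, and $|\partial^\alpha\widehat T|\le C_{\alpha,k}\,m^k$ for all $\alpha$ and $k$.

Choose $g\in\mathcal S$ with $|A_g|\ge m$, by Theorem B. Since $A_g\in\mathcal S$, we have $|\partial^\beta(1/A_g)|\le C_\beta\,m^{-|\beta|-1}$. Hence $\widehat T/A_g\in\mathcal S$. By (12), the symbol $a=\mathcal F_\sigma^{-1}(\widehat T/A_g)$ satisfies $\mathrm{Op}_g(a)=T$. ∎

For part 3 of Theorem D we need to know that the modulus $|V_gf|$ is regular even when the window is rough.

**Lemma 3.** If $g\in L^2(\mathbb R)$ and $f\in\mathcal S(\mathbb R)$, then $u=|V_gf|$ belongs to $H^s(\mathbb R^2)$ for $0<s<3/2$.

*Proof.* Put $G_z(y)=V_g(\pi(y)^*f)(z)$, so that $|G_z(y)|=u(z+y)$. The map $y\mapsto\pi(y)^*f$ is smooth with values in $L^2$. By (1), $\int\|G_z\|_{H^4(|y|<3)}^2\,dz<\infty$. By Sobolev embedding, $b(z)=\|G_z\|_{C^2(|y|\le2)}$ belongs to $L^2(\mathbb R^2)$.

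For $|e|\le1$ let $\Delta_eu(z)=u(z+e)+u(z-e)-2u(z)$. If $|z-z'|\le1$, the triangle inequality gives
$$
|\Delta_eu(z)|\le C|e|\,b(z'),\qquad \Delta_eu(z)\ge-|\Delta_eG_{z'}(z-z')|\ge-C|e|^2b(z').
$$
Average over $z-z'$ against a smooth probability density supported in the unit disc. We obtain a nonnegative $B\in H^2(\mathbb R^2)$ with $|\Delta_eu|\le|e|B$ and $\Delta_eu\ge-|e|^2B$. The second inequality implies $|\Delta_eu|\le\Delta_eu+2|e|^2B$. Therefore
$$
\int|\Delta_eu|^2\le|e|\int B\,(\Delta_eu+2|e|^2B)=|e|\int u\,\Delta_eB+2|e|^3\|B\|_2^2\le C|e|^3 .
$$
So $\int_{|e|\le1}\|\Delta_eu\|_2^2\,|e|^{-2-2s}\,de$ is finite for $s<3/2$. Since $u\in L^2$, Plancherel's theorem gives $u\in H^s$. ∎

*Proof of Theorem D.* Let $T=f\otimes f-h\otimes h$, so that $\mathcal B_gT=|V_gf|^2-|V_gh|^2$. We use the well-known comparison
$$
\tfrac12(\|f\|_2+\|h\|_2)\operatorname{dist}(f,h)\le\|T\|_{HS}\le(\|f\|_2+\|h\|_2)\operatorname{dist}(f,h). \tag{13}
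$$
The upper bound is the triangle inequality. For the lower bound, put $S=\|f\|_2^2+\|h\|_2^2$ and $\kappa=|\langle f,h\rangle|$. Then $\operatorname{dist}(f,h)^2=S-2\kappa$, and
$$
\|T\|_{HS}^2\ge\tfrac12S^2-2\kappa^2\ge\tfrac12S(S-2\kappa)\ge\tfrac14(\|f\|_2+\|h\|_2)^2(S-2\kappa).
$$

1. This follows from Theorem C and (13).

2. By (12) and (13), every window satisfying (2) satisfies (3). Such windows exist for $s>d$ by Theorem A.

Conversely, suppose that (3) holds. We may assume $s\ge0$. Let $\gamma(t)=2^{d/4}e^{-\pi|t|^2}$, so that $|A_\gamma(z)|=e^{-\pi|z|^2/2}$. For $|z|\ge1$ take $f=\gamma+\pi(z)\gamma$ and $h=\gamma-\pi(z)\gamma$. Then
$$
\|T\|_{HS}^2\ge8(1-e^{-\pi}),\qquad |\widehat T(\zeta)|\le2e^{-\pi|\zeta-z|^2/2}+2e^{-\pi|\zeta+z|^2/2}.
$$
The function $|A_g|$ is even, and $\langle\zeta\rangle\le\langle z\rangle\langle\zeta-z\rangle$. So (3), (12) and (13) give
$$
\langle z\rangle^{-2s}\le C\int|A_g(\zeta)|^2\langle\zeta-z\rangle^{2s}e^{-\pi|\zeta-z|^2}\,d\zeta\qquad(|z|\ge1).
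$$
By (1), the right side is integrable over $z\in\mathbb R^{2d}$. Hence $s>d$.

3. Put $u=|V_gf|$, $D=|V_gf|-|V_gh|$ and $\eta=\|D\|_{H^s}$. We may assume that $u$ and $D$ belong to $H^s$. Note that $\|u\|_{H^s}\ge\|f\|_2$.

If $\eta\ge\|u\|_{H^s}$, then $\|h\|_2\le\|f\|_2+\eta$, and so $\operatorname{dist}(f,h)\le\|f\|_2+\|h\|_2\le3\eta$.

If $\eta<\|u\|_{H^s}$, we use that $H^s(\mathbb R^2)$ is an algebra for $s>1$. By (3),
$$
\|f\|_2\operatorname{dist}(f,h)\le C\|D\,(2u-D)\|_{H^s}\le C'\eta\,\|u\|_{H^s}.
$$
This proves the inequality in both cases. The last assertion of part 3 is Lemma 3.

4. Put $\eta=\||V_gf|-|V_gh|\|_2$. By (1), $\|\mathcal B_gT\|_2\le2\|g\|_2\,\eta$. By (2) and (12), $\|\langle\cdot\rangle^{-s}\widehat T\|_2\le C\eta$. For every $k>0$, the norm $\|\langle\cdot\rangle^k\widehat T\|_2$ is bounded uniformly for $f,h\in K$, because $\widehat T=A_f-A_h$. Hölder's inequality gives $\|\widehat T\|_2\le C\eta^{k/(k+s)}$. Choose $k$ with $k/(k+s)=\theta$ and apply (13). ∎

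## 5. The rectangular window

*Proof of Theorem E, part 1.* Let $\alpha=3/7$. Since $\alpha<1/2$, we have $f\in L^2$. We must show that
$$
\int_a^bf(t)e^{-i\omega t}\,dt\ne0\qquad\text{for all }a<b\text{ and }\omega\in\mathbb R. \tag{14}
$$
Since $f$ is positive, it suffices to consider $\omega>0$.

**Intervals not containing the origin.** Since $f$ is even, we may assume $0<a<b$. On $[a,b]$ we have $f>0$ and $f'<0$, so
$$
\omega\int_a^bf(t)\sin\omega(t-a)\,dt=f(b)\big(1-\cos\omega(b-a)\big)-\int_a^bf'(t)\big(1-\cos\omega(t-a)\big)\,dt>0 .
$$
This proves (14) for such intervals.

**Intervals containing the origin.** We first show that
$$
Q(b)=\int_0^bt^{-\alpha}\cos t\,dt>0\qquad\text{for all }b>0 .
$$
The function $Q$ increases on $[0,\pi/2]$, and its local minima in $(0,\infty)$ are the points $b_k=3\pi/2+2\pi k$, $k\ge0$. Also,
$$
Q(b_{k+1})-Q(b_k)=\int_{b_k}^{b_k+\pi}\big(t^{-\alpha}-(t+\pi)^{-\alpha}\big)\cos t\,dt>0 .
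$$
So it suffices to prove $Q(3\pi/2)>0$. From $\cos t\ge1-2t/\pi$ on $[0,\pi/2]$,
$$
\int_0^{\pi/2}t^{-\alpha}\cos t\,dt\ge\frac{49}{44}\Big(\frac\pi2\Big)^{1-\alpha}.
$$
By convexity of $t^{-\alpha}$,
$$
\int_{\pi/2}^{3\pi/2}t^{-\alpha}|\cos t|\,dt=\int_0^{\pi/2}\big((\pi-r)^{-\alpha}+(\pi+r)^{-\alpha}\big)\cos r\,dr\le\Big(\frac\pi2\Big)^{-\alpha}(1+3^{-\alpha}).
$$
Now $3^{-3/7}<2/3$, because $3^4<2^7$. Hence
$$
\Big(\frac\pi2\Big)^{\alpha}Q(3\pi/2)>\frac{49\pi}{88}-\frac53>\frac{147}{88}-\frac53>0 .
$$

Integration by parts now gives, for every $b>0$,
$$
\int_0^bf(t)\cos\omega t\,dt=\omega^{\alpha-1}\Big(e^{-b}Q(\omega b)+\int_0^be^{-t}Q(\omega t)\,dt\Big)>0 .
$$
If $a\le0\le b$, the real part of the integral in (14) is the sum of the integrals of $f(t)\cos\omega t$ over $[0,|a|]$ and $[0,b]$. It is therefore positive. ∎

*Proof of Theorem E, part 2.* After translating and dilating, we may assume $I=[0,1]$. We may also assume $f\ne0$.

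The function $x\mapsto\int_x^{x+1}|f|^2$ is positive and tends to $0$ at $\pm\infty$. Considering its derivative, we find $x_0<x_1$ with
$$
|f(x_0+1)|>|f(x_0)|,\qquad|f(x_1+1)|<|f(x_1)|. \tag{15}
$$
The function $f$ extends holomorphically to a neighbourhood of $[x_0,x_1+1]$. Choose a thin open rectangle $\Omega\supset[x_0,x_1]$ that is symmetric about the real axis. Two integrations by parts give, uniformly for $x\in\Omega$ as $\omega\to+\infty$,
$$
G(x,\omega):=i\omega\int_0^1f(x+t)e^{-i\omega t}\,dt=f(x)-f(x+1)e^{-i\omega}+O(1/\omega). \tag{16}
$$

Suppose that $V_{\mathbf 1_I}f$ has only finitely many zeros. Then, for some $\omega_0>0$, the function $G$ has no zeros on $[x_0,x_1]\times[\omega_0,\infty)$. It therefore has a continuous argument $\vartheta$ there. By (15) and (16),
$$
\vartheta(x_0,\omega)=-\omega+O(1),\qquad\vartheta(x_1,\omega)=O(1).
$$
Put $c=1/(f(x_1)-f(x_1+1))$. As $x$ runs from $x_0$ to $x_1$, the argument of $cG(x,2\pi n)$ changes by $2\pi n+O(1)$. Hence the holomorphic function
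$$
G_n(x)=cG(x,2\pi n)+\overline{cG(\bar x,2\pi n)}
$$
has at least $2n-O(1)$ zeros in $[x_0,x_1]$.

On the other hand, by (16), $G_n$ converges uniformly on $\Omega$ to a holomorphic function whose value at $x_1$ is $2$. By Hurwitz's theorem, the number of zeros of $G_n$ in $[x_0,x_1]$ stays bounded as $n\to\infty$. This is a contradiction. ∎

## 6. What remains open

This paper does not classify all zero-free pairs, and it does not settle the other conjecture of [10], on finite linear combinations of Hermite functions.

For a general nonincreasing radial lower bound $m(|z|)$ in dimension one, Theorem A with $u=v=\sqrt m$ shows that $\int_0^\infty m(r)\,dr<\infty$ is sufficient. By (1), $\int_0^\infty m(r)^2r\,dr<\infty$ is necessary. The two conditions agree for powers but differ at the logarithmic scale, and I do not know the exact criterion.
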